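\documentclass[twocolumn,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Generalized exclusion processes: Diffusion coefficient beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetric lattice gases on $\mathbb{Z}^d$ with at most $k$ particles per site are considered. For $2\le k<\infty$, the formula of Arita, Krapivsky and Mallick is known to overestimate the diffusion coefficient. We prove that the true coefficient increases strictly with $d$, and that the relative error of the formula is below $1/[k(2d-1)]$, which is the right order. We replace it by a formula with error $O(1/kd^2)$, uniformly in the density. For $k=2$, closed-form upper and lower bounds fix the diffusion coefficient to within $0.4\%$ at every density and in every dimension. We also derive a continued fraction converging to the exact value, a complete $1/d$ expansion, and the exact leading low-density correction for all $k$ and $d$.
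\end{abstract}
\maketitle

\section{Introduction}

Lattice gases are a standard setting for deriving macroscopic transport laws from microscopic rules \cite{Spohn,KL99}. Their diffusion coefficient enters both hydrodynamics and the theory of fluctuations \cite{MFT}. It is easy to compute when the microscopic current is a discrete gradient. Otherwise it is the solution of an infinite-dimensional variational problem, about which little is known explicitly.

One of the simplest non-gradient models is the generalized exclusion process (GEP). In the version studied here, (i) every particle on $\mathbb{Z}^d$ tries to jump to each neighboring site at unit rate, and (ii) the jump is suppressed if that site already holds $k$ particles. The case $k=1$ is the symmetric exclusion process (SEP). We assume $2\le k<\infty$ throughout.

Arita, Krapivsky and Mallick \cite{AKM14} proposed a dimension-independent formula for the diffusion coefficient of this model; see also \cite{Becker13}. Simulations by Becker \textit{et al.} \cite{Comment} gave smaller values, which for $k=2$ grew with $d=1,2,3$ and were fitted by a $1/d$ law. The formula was then recognized to be inexact \cite{Reply}, in line with a general theorem of Sasada \cite{Sasada}. The best analytical results known to us are those of Ref.~\cite{AKM17}, where the formula is identified as a variational upper bound and is improved, for $k=2$ and $d=1$, by a decreasing sequence of upper bounds. These bounds carry no error estimate. Shapira \cite{Shapira} recently gave a dual principle producing lower bounds, applied it to a kinetically constrained gas, and suggested using it to control such errors.

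Our aim is to determine the diffusion coefficient with a controlled error for all $k$, $d$ and densities, and exactly in limiting regimes. The results are formulated in Sec.~\ref{sec:HB}. Two-sided bounds are derived in Sec.~\ref{sec:DC}. Section~\ref{sec:dim} treats the dependence on the dimension, and Sec.~\ref{sec:ext} the nearly empty and nearly full lattice. Open problems are listed in Sec.~\ref{sec:sum}.

\section{Hydrodynamic Behavior}
\label{sec:HB}

In equilibrium the occupation numbers $n_x$ are independent, with distribution
\begin{equation}
P_j=\frac{\lambda^j}{j!\,Z},\qquad Z=\sum_{j=0}^k\frac{\lambda^j}{j!}\,.
\end{equation}
Equilibrium averages are denoted by $\av{\cdot}$. We put $\Lambda=1-P_k$. The relation $(j+1)P_{j+1}=\lambda P_j$ gives the density $\rho$ and the variance $\chi$ of $n_x$:
\begin{equation}
\label{chi}
\rho=\lambda\Lambda,\qquad \chi=\lambda\frac{d\rho}{d\lambda}=\rho-\lambda P_k(k-\rho).
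\end{equation}
The mean rate of jumps across a bond in a given direction is $\gamma=\rho\Lambda$. The formula of Ref.~\cite{AKM14} is
\begin{equation}
\label{D0}
D^0=\Lambda-\rho\,\frac{d\Lambda}{d\rho}=\frac{\gamma}{\chi}\,.
\end{equation}

Let $-H_b$ be the generator of the jumps across the bond $b=(x,y)$. Its Dirichlet form is
\begin{equation}
\label{Eb}
E_b(G)=\av{GH_bG}=\gamma\,\av{(\nabla_bG)^2}_b\,.
\end{equation}
Here $\nabla_bG(\zeta)=G(\zeta+\delta_y)-G(\zeta+\delta_x)$, where $\delta_x$ adds a particle at $x$. In $\av{\cdot}_b$ the variables $\zeta_x,\zeta_y$ have distribution $\nu_j=P_j/\Lambda$, $0\le j<k$, and all other sites are in equilibrium.

An \textit{extensive observable} is a formal sum $F=\sum_x\tau_xf$ of the translates of a local function $f$. The expressions $\nabla_bF$, and $\av{gF}$ for a local $g$ of zero mean, are finite sums. The coefficient $D=D_k(\rho,d)$ in the equation $\partial_t\rho=\nabla\cdot(D\nabla\rho)$ is given by the Green-Kubo formula. We take its variational form \cite{Spohn,KLO,AKM17} as the definition:
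\begin{equation}
\label{var}
\chi D=\inf_F\ \gamma\sum_{i=1}^d\av{(\delta_{i1}+\nabla_{0e_i}F)^2}_{0e_i}\,.
\end{equation}
The infimum is over extensive observables, and $e_i$ are the unit vectors. The diffusion matrix is scalar by hypercubic symmetry, so one direction $e\equiv e_1$ suffices. We write
\begin{equation}
R_d=\chi\,(D^0-D),\qquad \varepsilon_d=1-D/D^0=R_d/\gamma .
\end{equation}

Our bounds are expressed through a two-site problem. Let $\varphi_x$ be the indicator of the event $n_x=k$. Set $\bar n=n-\rho$, $\bar\varphi=\varphi-P_k$, and
\begin{equation}
w=\bar\varphi_0\,\bar n_e-\bar n_0\,\bar\varphi_e\,.
\end{equation}
Let $\V$ be the space of antisymmetric functions $u(n_0,n_e)$ with zero mean in each variable. It has dimension $k(k-1)/2$ and contains $w$. On $\V$ define
\begin{align}
A(u)&=2\gamma\sum_{i\le k,\ j<k}P_i\nu_j\,[u(i,j+1)-u(i,j)]^2,\nonumber\\
B(u)&=\gamma\sum_{i,j<k}\nu_i\nu_j\,[u(i,j+1)-u(i+1,j)]^2,\nonumber\\
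\Phi(z)&=\max_{u\in\V}\,\big[2\av{wu}-B(u)-zA(u)\big].
\label{Phi}
\end{align}
Both forms are positive definite, and $w\neq0$ since $1,n,\varphi$ are linearly independent. Hence $\Phi$ is a rational function of $z$ and $\lambda$. For $z\ge0$ it is positive and strictly decreasing, while $z\Phi(z)$ is increasing.

We shall prove the following statements for $0<\rho<k$.

\begin{enumerate}
\item There is an effective coordination number $z$, depending on $k,\rho,d$, such that
\begin{equation}
\label{main}
D=D^0-\frac{\Phi(z)}{\chi}\,,\qquad z_d\le z\le 2d-1 .
\end{equation}
The lower limit is independent of $k$ and $\rho$. It is $z_1=z_2=0$ and, for $d\ge3$,
\begin{equation}
\label{zd}
\frac1{z_d}=4\mathcal G_d-\frac1d-\frac1{2d-1}\,,
\end{equation}
where $\mathcal G_d$ is the Green function of the lattice Laplacian at the origin.

\item For $k=2$,
\begin{equation}
\label{k2}
\varepsilon_d=\frac{\lambda^2/(1+\lambda)^2}{4+2\lambda+\lambda^2+z(1+\lambda)(3+2\lambda)}
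\end{equation}
and in every dimension
\begin{equation}
\label{z2}
(27d-12)/20\le z\le 2d-1 .
\end{equation}

\item $D$ exceeds $1$ and increases strictly with $d$. More precisely,
\begin{equation}
\label{mono}
\frac1{\varepsilon_{d+1}}\ge\frac1{\varepsilon_d}+2k,\quad 0<\varepsilon_d<\frac1{k(2d-1)}\,.
\end{equation}
Conversely, $\sup_\rho\varepsilon_d\ge c/(kd)$ with an absolute constant $c>0$.

\item The convergents $R^{(s)}$ of a continued fraction, given by Eq.~\eqref{Rs}, are rational in $\lambda$ and $d$. They increase to $R_d$ in every dimension. For fixed $k,\rho,s$ and $d\to\infty$,
\begin{equation}
\label{pade}
R_d-R^{(s)}=O(d^{-s-1}),
\end{equation}
so $D$ has a complete asymptotic expansion in $1/d$.

\item For fixed $k,d$ and $\rho\to0$,
\begin{equation}
\label{virial}
D=1+\Big(k-\frac{1+a}{1-a}\Big)\frac{\rho^k}{k!}+o(\rho^k),
\end{equation}
where $a$ is the lattice integral \eqref{a}. For $k=2$ and $d=1$ this reads
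\begin{equation}
\label{virial2}
D=1+\Big[\frac32-\frac{3\pi}{4(3\sqrt3-\pi)}\Big]\rho^2+o(\rho^2).
\end{equation}
\end{enumerate}

The classical results $\mathcal G_3=0.25273\ldots$ and $2d\,\mathcal G_d=1+(2d)^{-1}+O(d^{-2})$ \cite{Montroll} give $z_3=2.09\ldots$ and $z_d=2d-3+O(1/d)$. The window in \eqref{main} therefore has bounded width. Let $D^+$ be the value of \eqref{main} at $z=2d-1$. Since $z\Phi(z)$ increases, $\Phi(2d-1)\ge R_d\,z_d/(2d-1)$, and \eqref{mono} yields
\begin{equation}
0\le\frac{D^+-D}{D^0}\le\frac{2d-1-z_d}{k(2d-1)^2}\,.
\end{equation}
Thus $D^+$ is accurate to order $1/(kd^2)$, uniformly in $\rho$.

\section{Diffusion Coefficient}
\label{sec:DC}

We first isolate the non-gradient part of the current and collect the tools needed below. We then treat $k=2$, where three-site clusters can be handled explicitly, and finally arbitrary $k$.

\subsection{Variational Approach}

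The current across $(0,e)$ is
\begin{equation*}
J=n_0(1-\varphi_e)-n_e(1-\varphi_0)=-H_{0e}n_e\,.
\end{equation*}
It differs from $w$ by a gradient $h(n_0)-h(n_e)$, and gradients drop out of $\av{JF}$ by translation invariance. Expanding the square in \eqref{var} we get
\begin{equation}
\label{R}
R_d=\sup_F\big[2\av{wF}-\E(F)\big]=\sup_F\frac{\av{wF}^2}{\E(F)}\,,
\end{equation}
with $\E(F)=\sum_iE_{0e_i}(F)$. For the SEP, $\varphi=n$ and $w=0$, which is why \eqref{D0} is exact there.

We use the standard orthogonal decomposition $F=\sum_SF_S$ \cite{ES}, in which $F_S$ depends on the sites of the finite set $S$ and has zero mean in each of them. For a bond $b$ and a set $S$ disjoint from it, put
\begin{equation*}
\E(b|S)=E_b\Big(\sum_{S'\subset b}F_{S\cup S'}\Big).
\end{equation*}
We call the sites of $S$ spectators. Since $H_b$ does not act on them, different $S$ contribute independently to $E_b(F)$. Thus
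\begin{equation}
\label{dec}
\E(F)=\sum_{[b,S]}\E(b|S),
\end{equation}
where the sum runs over pairs $(b,S)$ modulo translations.

Let $u\in\V$ be the antisymmetric part of $F_{\{0,e\}}$, so that $\av{wF}=\av{wu}$. The one-site components on $0$ and $e$ are the same function, and $H_{0e}$ commutes with the exchange of the two sites. Therefore
\begin{equation}
\label{own}
\E\big((0,e)|\emptyset\big)\ge B(u),
\end{equation}
and $R_d\le\Phi(0)$. If the remaining terms in \eqref{dec} add up to at least $zA(u)$, then $R_d\le\Phi(z)$.

In the other direction, try $F=\sum_x\tau_xu$ with $u\in\V$. The bond $(0,e)$ contributes $B(u)$. Each of the $2(2d-1)$ bonds touching $(0,e)$ at one site contributes $A(u)/2$, the other site being the spectator. There are no cross terms because the lattice has no triangles. Hence
\begin{equation}
\label{two}
\Phi(2d-1)\le R_d\le\Phi(0).
\end{equation}
This proves \eqref{main}, apart from the bound $z\ge z_d$ for $d\ge3$.

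The main tool for lower bounds on $\E$ is a two-site Hardy inequality. Let $K=1$, except when exactly one site of $b$ is full; if the other site then holds $n$ particles, let $K=k/(k-n)$. The function $q=n_x-n_y$ satisfies $H_bq=2Kq$. We claim that every antisymmetric $U(n_x,n_y)$ obeys
\begin{equation}
\label{hardy}
E_b(U)\ge2\av{KU^2}.
\end{equation}
We use the familiar ground-state substitution \cite{FS}, writing $U=qv$ with $v$ symmetric. For two states related by a jump,
\begin{equation*}
(qv-q'v')^2-(q-q')(qv^2-q'v'^2)=qq'(v-v')^2 .
\end{equation*}
Since $|q-q'|=2$, we have $qq'\ge0$ unless $q=-q'=\pm1$, and in that case $v=v'$. Summing over jumps gives $E_b(U)\ge\av{qv^2H_bq}$, which is \eqref{hardy}.

Let $g$ be a local function antisymmetric in the two sites of $b$, and put $\|g\|_*^2=\frac12\av{g^2/K}$. Applying \eqref{hardy} at fixed spectators, together with the Cauchy-Schwarz inequality, we obtain
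\begin{equation}
\label{CS}
\av{gF}^2\le\|g\|_*^2\sum_S\E(b|S).
\end{equation}
Only those spectator sets $S$ which occur in the decomposition of $g$ are needed in the sum. We shall use two norms:
\begin{align}
\label{norms}
\begin{split}
\|n_x-n_y\|_*^2&<\chi,\\
\|\varphi_x-\varphi_y\|_*^2&=p\equiv\frac{P_k(k-\rho)}{k}=\frac{\Lambda(1-\xi)}{k}\,.
\end{split}
\end{align}
Here $\xi=\chi/\rho$, and $0<\xi<1$ by \eqref{chi}.

As a first application, the term $i=1$ in \eqref{var} is $E_{0e}(n_e+F)$, while $\av{(n_e-n_0)(n_e+F)}=\chi$. Hence $\chi D\ge\chi^2/\|n_e-n_0\|_*^2>\chi$, that is, $D>1$.

\subsection{GEP with $k=2$}

The space $\V$ is now spanned by the function with $u(0,1)=\lambda^2/2$, $u(1,2)=1$, $u(2,0)=\lambda$. For this function
\begin{align*}
\av{wu}&=-\lambda^3/Z^2,\\
B(u)&=\lambda^3(4+2\lambda+\lambda^2)/Z^2,\\
A(u)&=\lambda^3(1+\lambda)(3+2\lambda)/Z^2 .
\end{align*}
With $\gamma=\lambda(1+\lambda)^2/Z^2$ this gives \eqref{k2}. For $d=1$, the value at $z=1$ is the second-order upper bound of Ref.~\cite{AKM17}. It remains to prove the lower bound in \eqref{z2}.

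By concavity of the functional in \eqref{R}, we may assume that $F$ is odd both under $x\to-x$ and under $x_1\to-x_1$. Then every two-site component of $F$ is antisymmetric, and those on bonds orthogonal to $e$ vanish.

Consider a path of three sites, labelled $1,2,3$, and put
\begin{equation*}
\mathcal Q=\E\big((2,3)|\{1\}\big)+\E\big((1,2)|\{3\}\big).
\end{equation*}
This is a quadratic form in $G=F_{12}+F_{23}+F_{13}+F_{123}$. It is invariant under $1\leftrightarrow3$, so the odd and even parts of $G$ contribute separately, and for each part its two terms are equal. The even part has no $\{1,3\}$ component. We claim that, for functions with $\{1,2\}$ component $u$,
\begin{equation}
\label{oe}
\mathcal Q_{\rm odd}\ge\tfrac34A(u),\qquad \mathcal Q_{\rm even}\ge\tfrac35A(u).
\end{equation}

On the straight path along $e$, the odd part has component $u$. Up to translation there are also $4(d-1)$ bent paths containing a bond along $e$. On each of them $F_{12}=\pm u$ and $F_{23}=0$, so both parts have component $\pm u/2$. Different paths use different terms of \eqref{dec}. Thus \eqref{oe} gives
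\begin{equation*}
z\ge\tfrac34+(d-1)\big(\tfrac34+\tfrac35\big),
\end{equation*}
which is \eqref{z2}.

To prove \eqref{oe}, we may assume $u\ne0$. Let $g_1,g_2$ be an orthonormal basis of the one-site functions of zero mean, with $g_1(1)=g_1(2)$ and hence $g_2(0)=0$. Then
\begin{equation*}
u=c\,[g_1\otimes g_2-g_2\otimes g_1],\qquad A(u)=2c^2\Lambda(3+2\lambda).
\end{equation*}

\textit{Odd part.} For each value of $n_2$, the function $F_{13}+F_{123}$ lies in $\V$. It therefore equals $u(n_1,n_3)h(n_2)$ for some $h=(h_0,h_1,h_2)$. We insert $u(n_1,n_2)+u(n_1,n_3)h(n_2)$ into $E_{23}$ and average over $n_1$ using
\begin{equation*}
\textstyle\sum_nP_n\,u(n,i)u(n,j)=c^2(\delta_{ij}/P_i-1).
\end{equation*}
Summing over the four transitions on the bond gives $\mathcal Q_{\rm odd}=A(u)\,\Omega(h)/\Omega(0)$, where
\begin{align*}
\Omega(h)={}&3(1-h_1)^2+2(1+h_1)^2\\
&+\lambda^{-1}[(1-h_0)^2+2h_0^2+2]\\
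&+\lambda[(1-h_2)^2+h_2^2+1]\\
&-\Lambda(h_0-h_1)^2-\rho(h_1-h_2)^2 .
\end{align*}
In the variables $(t_0,t_1,t_2)=h-(\frac13,\frac15,\frac12)$,
\begin{align*}
\Omega={}&\tfrac{24}5+\tfrac8{3\lambda}+\tfrac{3\lambda}2+\tfrac3\lambda t_0^2+5t_1^2+2\lambda t_2^2\\
&-\Lambda\big(t_0-t_1+\tfrac2{15}\big)^2-\rho\big(t_1-t_2-\tfrac3{10}\big)^2 .
\end{align*}
By the Cauchy-Schwarz inequality, the two subtracted terms are at most
\begin{align*}
&\tfrac13(\rho+2\Lambda)\big(\tfrac3\lambda t_0^2+2t_1^2+\tfrac8{75}\big),\\
&\tfrac12(\rho+\Lambda)\big(3t_1^2+2\lambda t_2^2+\tfrac{27}{50}\big),
\end{align*}
respectively. Now $\rho+2\Lambda=2+P_1\le3$ and $\rho+\Lambda=2-P_0\le2$. Hence
\begin{equation*}
\Omega(h)\ge4+\tfrac8{3\lambda}+\tfrac{3\lambda}2\ge\tfrac34\big(5+\tfrac3\lambda+2\lambda\big)=\tfrac34\Omega(0).
\end{equation*}

\textit{Even part.} In $F_{12}+F_{123}$, the coefficient of $g_1(n_1)$ is $c\,g_2(n_2)$ plus a function with zero mean in both $n_2$ and $n_3$. Its overlap with $g_2(n_2)-g_2(n_3)$ is therefore $c$. Likewise, the coefficient of $g_2(n_1)$ has overlap $-c$ with $g_1(n_2)-g_1(n_3)$. One finds
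\begin{align*}
\|g_1(n_2)-g_1(n_3)\|_*^2&=1,\\
\|g_2(n_2)-g_2(n_3)\|_*^2&=(1+P_0)/2 .
\end{align*}
So \eqref{hardy} gives $\mathcal Q_{\rm even}\ge2c^2[1+2/(1+P_0)]$. After clearing denominators, the required inequality $1+2/(1+P_0)\ge\frac35\Lambda(3+2\lambda)$ becomes
\begin{equation*}
8-16\lambda+4\lambda^2+6\lambda^3+3\lambda^4\ge0 .
\end{equation*}
The left-hand side equals $3\lambda^4+\frac23\lambda(3\lambda-2)^2+12(\lambda-\frac79)^2+\frac{20}{27}$. This proves \eqref{oe}.

The resulting window is narrow. Equation \eqref{k2} has the form $\varepsilon_d=\alpha/(\beta+z)$ with
\begin{align*}
\alpha^{-1}&=15+(11/\lambda+9\lambda)+(3/\lambda^2+2\lambda^2)>39,\\
\beta&=(4+2\lambda+\lambda^2)/(3+5\lambda+2\lambda^2)>2/5 .
\end{align*}
If $z_\pm$ are the two limits in \eqref{z2}, then $(z_+-z_-)/[(\frac25+z_+)(\frac25+z_-)]\le\frac{25}{161}$ for all $d$. The upper and lower bounds on $D$ thus differ by less than $0.004\,D^0$ at every density. At $\rho=1$, where $\lambda=\sqrt2$ and $D^0=1.2071\ldots$, they are
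\begin{align*}
1.1857\le D\le1.1891\qquad&(d=1),\\
1.1963\le D\le1.1990\qquad&(d=2),\\
1.1998\le D\le1.2019\qquad&(d=3).
\end{align*}

\subsection{GEP with arbitrary $k$}

Let $d\ge3$. We extract $z_dA(u)$ from \eqref{dec} by carrying an excess particle from each end of the bond $(0,e)$ to infinity. The use of a flow for this purpose is in the spirit of Thomson's principle \cite{LP,Shapira}. The point here is to obtain constants independent of $k$ and $\rho$.

For $j<k$ put $\psi(i,j)=u(i,j+1)-u(i,j)$, and let $N=\sum P_i\nu_j\psi(i,j)^2=A(u)/(2\gamma)$. Define
\begin{equation*}
\psi^+=\frac{n_e}{\rho}\,\psi(n_0,n_e-1),\qquad\psi^-=\frac{1-\varphi_e}{\Lambda}\,\psi(n_0,n_e).
\end{equation*}
The factors $n_e/\rho$ and $(1-\varphi_e)/\Lambda$ turn the equilibrium law of $n_e$ into the laws of $\zeta_e+1$ and $\zeta_e$, where $\zeta_e$ has distribution $\nu$. It follows that $\Psi=\psi^+-\psi^-$ has zero mean in each variable, and that
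\begin{equation}
\label{psi}
\av{\Psi u}=N,\quad\av{(\psi^-)^2}=\frac N\Lambda,\quad\av{(\psi^+)^2}\le\frac{kN}\rho\,.
\end{equation}

On the half-space $\mathbb H=\{x_1\ge1\}$ we introduce a potential $v$. We set $v(e)=\av{\Psi F}$ and, for $y\ne e$,
\begin{equation*}
v(y)=\av{\Theta_yF},\qquad\Theta_y=\psi^-\,\frac{\bar n_y}\rho+\psi^+\,\frac{\bar\varphi_y}\Lambda\,.
\end{equation*}
The support of $v$ is finite, because $\Theta_y$ has zero mean in both $n_0$ and $n_y$.

For a bond $b=(e,y)$ in $\mathbb H$, the same change of laws gives
\begin{align*}
\av{\psi\nabla_bF}_b&=\Big\langle\Big[\psi^-\frac{n_y}\rho-\psi^+\frac{1-\varphi_y}\Lambda\Big]F\Big\rangle\\
&=v(y)-v(e).
\end{align*}
Since $\psi$ has zero mean in $n_0$, we get
\begin{equation}
\label{first}
[v(y)-v(e)]^2\le\frac N\gamma\,\E(b|\{0\}).
\end{equation}

For any other bond $b=(y,y')$ in $\mathbb H$, Eqs.~\eqref{norms} and \eqref{psi} yield
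\begin{align*}
\|\Theta_y-\Theta_{y'}\|_*&\le\sqrt{\frac{N\chi}{\Lambda\rho^2}}+\sqrt{\frac{kNp}{\rho\Lambda^2}}\\
&=\sqrt{N/\gamma}\,\big(\sqrt\xi+\sqrt{1-\xi}\big)\le\sqrt{2N/\gamma}\,.
\end{align*}
Inequality \eqref{CS} then gives
\begin{equation}
\label{later}
[v(y)-v(y')]^2\le\frac{2N}\gamma\big[\E(b|\{0\})+\E(b|\{0,e\})\big].
\end{equation}

Let $\theta$ be the unit electric current from $e$ to infinity in $\mathbb H$, with unit resistors on the bonds. By the method of images, its potential is that of two unit sources at $0$ and $e$ in $\mathbb{Z}^d$. The Green function at a neighbor of the source is $\mathcal G_d-1/(2d)$, so $\sum_b\theta_b^2=2\mathcal G_d-1/(2d)$. The $2d-1$ bonds at $e$ carry total current one, hence
\begin{equation*}
\sum_{b\ni e}\theta_b^2+2\sum_{b\not\ni e}\theta_b^2\le4\mathcal G_d-\frac1d-\frac1{2d-1}=\frac1{z_d}\,.
\end{equation*}
Now $v(e)=\sum_b\theta_b[v(y)-v(y')]$. From \eqref{first}, \eqref{later} and the Cauchy-Schwarz inequality,
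\begin{equation*}
\av{\Psi F}^2\le\frac{N\,\E_+}{\gamma z_d}\,,
\end{equation*}
where $\E_+$ is the sum of all the terms $\E(b|S)$ appearing in \eqref{first} and \eqref{later}.

The mirror construction in $\{x_1\le0\}$ gives the same bound for $\Psi'=-\Psi(n_e,n_0)$. It involves a sum $\E_-$ with spectator sets $\{e\}$ and $\{0,e\}$. No term of $\E_-$ is a translate of a term of $\E_+$, since the bonds lie on opposite sides of the spectators. Finally, $\Psi+\Psi'\in\V$, so
\begin{equation*}
\av{(\Psi+\Psi')F}=\av{(\Psi+\Psi')u}=2N .
\end{equation*}
Therefore $\E_++\E_-\ge2\gamma Nz_d=z_dA(u)$. Together with \eqref{own}, this completes the proof of \eqref{main}.

\section{Dependence on the Dimension}
\label{sec:dim}

We now show that each added dimension raises $D$ by a definite amount, and then construct the continued fraction and the $1/d$ expansion.

\subsection{Adding one dimension}

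Let $F$ be an extensive observable in $d+1$ dimensions. Its components inside the hyperplane $x_{d+1}=0$ form a $d$-dimensional observable with the same value of $\av{wF}$. By \eqref{R}, those terms of \eqref{dec} for which $b\cup S$ is parallel to this hyperplane add up to at least $\av{wF}^2/R_d$.

Put $C(y)=\av{\bar n_0\bar\varphi_yF}$ for $y\neq0$, so that $\av{wF}=C(-e)-C(e)$. For $b=(y,y')$ not containing $0$, inequality \eqref{CS} gives
\begin{equation*}
[C(y)-C(y')]^2\le\chi p\,\E(b|\{0\}).
\end{equation*}
With $e'=\pm e_{d+1}$, consider the two paths
\begin{equation*}
e\to e+e'\to e'\to e'-e\to-e .
\end{equation*}
Each has four bonds, so each contributes at least $\av{wF}^2/(4\chi p)$ to $\E(F)$. None of these terms has been used above. Thus
\begin{equation*}
\frac1{R_{d+1}}\ge\frac1{R_d}+\frac1{2\chi p}\,.
\end{equation*}
Since $\gamma/(2\chi p)=k/[2\xi(1-\xi)]\ge2k$, the first inequality in \eqref{mono} follows.

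For the second it suffices to show $\varepsilon_1<1/k$. In $\av{wu}$ we may replace $w$ by $\varphi_0(n_e-t)-(n_0-t)\varphi_e$, with any constant $t$. Using \eqref{hardy} and optimizing over $t$, we get
\begin{equation*}
\Phi(0)\le p\,\mathrm{Var}_\pi(n),\qquad\pi_n\propto(k-n)P_n\,.
\end{equation*}
The ratio $r_n=(n+1)\pi_{n+1}/\pi_n=\lambda(k-n-1)/(k-n)$ decreases with $n$. Therefore
\begin{equation*}
\av{n(n-1)}_\pi=\av{nr_n}_\pi\le\av n_\pi\av{r_n}_\pi=\av n_\pi^2,
\end{equation*}
and $\mathrm{Var}_\pi(n)\le\av n_\pi\le\rho$. This gives $\varepsilon_1\le p\rho/\gamma=(1-\xi)/k<1/k$.

To see that the order is sharp, take $\lambda=k$. Then $P_{k-v}/P_k=\prod_{i<v}(1-i/k)$. As $k\to\infty$, the variable $(k-n)/\sqrt k$ converges with all its moments to a half-Gaussian one, and $P_k\asymp k^{-1/2}$, $\chi\asymp\gamma\asymp k$. Let $g(n)$ be the monic quadratic orthogonal to $1$ and $n$. We have $g(k)\asymp k$, because the limiting orthogonal polynomial has its zeros inside the support. For $u=g(n_0)\bar n_e-\bar n_0g(n_e)$,
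\begin{equation*}
\av{wu}=2\chi P_k\,g(k)\asymp k^{3/2}.
\end{equation*}
The increments of $u$ have mean square $O(k^2)$, so $A(u)$ and $B(u)$ are $O(k^3)$. Hence $\Phi(1)$, which is positive for each $k$, is bounded below uniformly in $k$. As $R_d\ge\Phi(1)/(2d-1)$ and $\gamma\le k$, we obtain $\varepsilon_d\ge c/(kd)$.

\subsection{Continued fraction}

Continued fractions for transport coefficients go back to Mori \cite{Mori}. To gain one power of $1/d$ at each step, we use the moments of the generator relative to its mean-field version. The latter is built from the one-site operator
\begin{align*}
(Mg)(n)={}&\rho\,(1-\delta_{nk})\,[g(n)-g(n+1)]\\
&+\Lambda n\,[g(n)-g(n-1)].
\end{align*}
This is the average of $H_{xy}g(n_x)$ over $n_y$. It is symmetric, and positive definite on functions of zero mean.

On extensive observables define $\HH=\sum_bH_b$, $\M=\sum_xM_x$, and the scalar product $(F,G)=\sum_{[S]}\av{F_SG_S}$. The last sum is over nonempty sets modulo translations. The operator $\M$ acts separately on each component $F_S$, so $\M^{-1}$ preserves locality. Put
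\begin{equation*}
W=\textstyle\sum_x\tau_xw,\qquad Y=\M^{-1}W,\qquad T=\M^{-1}\HH .
\end{equation*}
Then $\av{wF}=(W,F)$ and $\E(F)=(F,\HH F)$. Each moment $\mu_j=(W,T^jY)$ is obtained by finite linear algebra. Restricting \eqref{R} to $F=\sum_{i<s}t_iT^iY$ gives
\begin{equation}
\label{Rs}
R^{(s)}=\max_{t}\Big[2\sum_{i=0}^{s-1}t_i\mu_i-\sum_{i,j=0}^{s-1}t_it_j\,\mu_{i+j+1}\Big].
\end{equation}
These are convergents of the Stieltjes continued fraction with moments $\mu_j$.

The operator $T$ is symmetric and nonnegative for the scalar product $(F,\M G)$. It is also bounded. Indeed, $\nabla_{xy}F$ is the difference of the increments of $F$ upon adding a particle at $y$ and at $x$, and $\nu_j=P_j/\Lambda$. This gives
\begin{equation*}
\E(F)\le(4d/\Lambda)\,(F,\M F).
\end{equation*}
The closed span of the vectors $T^jY$ is invariant under $T$. A component of $F$ orthogonal to it can only lower the functional in \eqref{R}, and that functional is continuous. Hence $R^{(s)}\uparrow R_d$ in every dimension.

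\subsection{High dimensions}

Write $\HH=2d\,\M+V$, where $V=\sum_bV_b$ and $V_{xy}=H_{xy}-M_x-M_y$. Define
\begin{equation*}
c_j=\big(W,(-\M^{-1}V)^jY\big).
\end{equation*}
We first show that $c_j$ is a polynomial in $d$ of degree at most $j/2$, with coefficients rational in $\lambda$. In particular, $\mu_j$ and $R^{(s)}$ are rational in $\lambda$ and $d$.

Expand $c_j$ as a sum over sequences $S_0,b_1,S_1,\dots,b_j,S_j$, where $S_i$ is the component retained after applying $V_{b_i}$. Here $S_0=\{0,e\}$, and $S_j$ is a translate of $S_0$. The bond $b_i$ meets both $S_{i-1}$ and $S_i$, and these sets agree outside $b_i$. The weight of a sequence is rational in $\lambda$ and does not depend on $d$. All intermediate observables are odd under $x_1\to-x_1$, so they have no one-site components. We may thus require $|S_i|\ge2$.

Suppose a direction $l\ge2$ is used by exactly one bond $b_i$. Reading the sequence from its two ends, we see that each of $S_{i-1}$ and $S_i$ lies in a hyperplane $x_l=\text{const}$. The two sets share a site outside $b_i$, so the hyperplanes coincide. One end $y$ of $b_i$ then belongs to neither set, and the weight vanishes by the definition of $M$. Consequently at most $j/2$ transverse directions occur. They can be chosen in $\binom{d-1}{r}$ ways with $r\le j/2$, which proves the claim.

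Now take the trial observable and its residual
\begin{align*}
F_s&=\frac1{2d}\sum_{j<s}\Big(1-\frac T{2d}\Big)^jY,\\
W_s&=W-\HH F_s=\M\Big(1-\frac T{2d}\Big)^sY .
\end{align*}
Substituting $F=F_s+G$ in \eqref{R} gives the identity
\begin{equation}
\label{exp}
R_d=\sum_{j=0}^{2s-1}\frac{c_j}{(2d)^{j+1}}+\sup_G\frac{(W_s,G)^2}{\E(G)}\,.
\end{equation}
The first term is the value of the functional at $F_s$, so it is at most $R^{(s)}$.

The components of $W_s$ live on sets with $2\le|S|\le s+2$ and $\ell^1$ diameter at most $s+1$. We call such sets small. On them $\M\le(s+2)\|M\|$. Since $(W_s,\M^{-1}W_s)=c_{2s}/(2d)^{2s}$, we get $(W_s,W_s)=O(d^{-s})$. Thus \eqref{pade} follows from the inequality
\begin{equation}
\label{small}
\sum_{[S]\ \text{small}}\av{G_S^2}\le\frac{2(s+2)\,\mathcal G_3}{\lfloor d/3\rfloor-s-1}\,\E(G),
\end{equation}
which we now prove for $\lfloor d/3\rfloor>s+1$.

Let a superscript $b$ denote the exchange of the two sites of $b$. By \eqref{hardy} and $K\ge1$, we have $\av{(G^b-G)^2}\le2E_b(G)$. Taking components, with $\|G_S\|^2=\av{G_S^2}$,
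\begin{equation*}
\sum_S\big(\|G_{S^b}\|-\|G_S\|\big)^2\le2E_b(G).
\end{equation*}
For $y\ne0$, let $\Gamma(y)^2$ be the sum of $\|G_S\|^2$ over the sets $S\supset\{0,y\}$ with $|S|\le s+2$. For $b=(y,y')\not\ni0$, the map $S\mapsto S^b$ matches the terms of $\Gamma(y)^2$ with those of $\Gamma(y')^2$. The triangle inequality then gives
\begin{equation}
\label{Gam}
\sum_{b\not\ni0}[\Gamma(y)-\Gamma(y')]^2\le2(s+2)\,\E(G),
\end{equation}
because each translation class of $(b,S)$ occurs at most $|S|$ times.

Choose $\lfloor d/3\rfloor$ disjoint triples of coordinates. A point $y$ with $0<|y|_1\le s+1$ has zero coordinates on at least $\lfloor d/3\rfloor-s-1$ triples. Each such triple spans a copy of $\mathbb{Z}^3$ through $y$ that avoids the origin. Since $\Gamma$ has finite support, $\Gamma(y)^2$ is at most $\mathcal G_3$ times the Dirichlet energy of $\Gamma$ on this copy. A bond of the copy determines both the triple and $y$, so no bond is counted twice. Summing over $y$ and the triples and using \eqref{Gam}, we obtain \eqref{small}.

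Equation \eqref{exp} therefore gives the $1/d$ expansion to any order. Its leading term is $c_0/(2d)$, with $c_0=\lim_{z\to\infty}z\Phi(z)$. For $k=2$,
\begin{equation}
\frac D{D^0}=1-\frac{\lambda^2}{2d\,(1+\lambda)^3(3+2\lambda)}+O(d^{-2}).
\end{equation}

\section{Extreme Densities}
\label{sec:ext}

At low density the constraint first acts in collisions of $m=k+1$ particles. We solve this few-body problem and then show that it controls the limit $\rho\to0$. The nearly full lattice is simpler and is treated last.

\subsection{The $(k+1)$-particle problem}

The positions of $m$ labelled particles, modulo common translations, form a lattice $\mathbb L\cong\mathbb{Z}^{dk}$ whose edges are single-particle steps. The constraint removes just one point $o$, at which all particles coincide. We thus have a single obstacle in a lattice, as in the dilute lattice Lorentz gas \cite{Lorentz}.

Let $e_i^{(\alpha)}$ be the neighbor of $o$ in which particle $\alpha$ is displaced by $e_i$. As $m\ge3$, the $2dm$ points $\pm e_i^{(\alpha)}$ are distinct. For a function $U$ on the connected graph $\mathbb L\setminus\{o\}$, let $\mathcal D(U)$ be the sum of $(\nabla U)^2$ over the edges. Put
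\begin{align*}
L(U)&=\textstyle\sum_\alpha\big[U(e_1^{(\alpha)})-U(-e_1^{(\alpha)})\big],\\
r_*&=\sup_U\,[2L(U)-\mathcal D(U)]=\sup_U\,L(U)^2/\mathcal D(U),
\end{align*}
where $U$ has finite support.

On the full lattice $\mathbb L$, Fourier transformation shows that the corresponding supremum is $2ma$, with
\begin{equation}
\label{a}
a=\frac1m\int\frac{\big(\sum_\alpha\sin q_{\alpha1}\big)^2}{\sum_{\alpha,i}(1-\cos q_{\alpha i})}\ \prod_{\alpha=1}^k\frac{d^dq_\alpha}{(2\pi)^d}\,.
\end{equation}
Here $q_\alpha\in[-\pi,\pi]^d$ for $\alpha\le k$, $q_m=-(q_1+\dots+q_k)$, and the sums run over $1\le\alpha\le m$.

By concavity, in both problems we may take $U$ symmetric in the particles and odd under reflection of the first axis. Then $U$ vanishes at $o$ and at $\pm e_i^{(\alpha)}$ for $i\ge2$. The edges at $o$ contribute exactly $L(U)^2/(2m)$ to the energy on the full lattice. Hence $1/r_*=1/(2ma)-1/(2m)$, or
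\begin{equation}
\label{rstar}
r_*=\frac{2ma}{1-a}\,.
\end{equation}

We also need the dual description of $r_*$. Call a finitely supported flow $\theta$ on $\mathbb L\setminus\{o\}$ admissible if $\sum\theta\,\nabla U=L(U)$ for all $U$. We claim that admissible flows exist with $\|\theta\|^2$ as close to $r_*$ as desired.

Clearly $\|\theta\|^2\ge r_*$. The element of least norm in the $\ell^2$ closure of the admissible flows is orthogonal to all cycles. It is therefore a gradient $\nabla U_*$, and its squared norm is $L(U_*)=2L(U_*)-\mathcal D(U_*)$. Extend $U_*$ arbitrarily to $o$. The Fourier transform of its gradient along a step $\sigma$ has the form $(e^{iq\cdot\sigma}-1)\hat U(q)$, where $\hat U$ is square integrable with weight $\sum_\sigma|e^{iq\cdot\sigma}-1|^2$. Trigonometric polynomials are dense in this weighted space, so $\nabla U_*$ is a limit of gradients of finitely supported functions. Thus its squared norm is at most $r_*$, which proves the claim.

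\subsection{Low density}

We show that
\begin{equation}
\label{limit}
\lim_{\lambda\to0}R_d/\lambda^m=r_*/m!\,.
\end{equation}
In \eqref{R} we replace $w$ by $w'=\varphi_0n_e-n_0\varphi_e$, which differs from it by a gradient and does not depend on $\lambda$.

For a symmetric $U$ of finite support, let $F_U$ be the sum of $U$ over all $m$-element subsets of the particles. This is an extensive observable. Only configurations with at least $m$ particles in a fixed box contribute to $\av{w'F_U}$ and $\E(F_U)$. A configuration $\eta$ with exactly $m$ particles has weight $\lambda^m/\prod_x\eta_x!$ to leading order, and it has $m!/\prod_x\eta_x!$ labellings. Thus
\begin{align}
\label{lift}
\begin{split}
\av{w'F_U}&=\lambda^mL(U)/m!+O(\lambda^{m+1}),\\
\E(F_U)&=\lambda^m\mathcal D(U)/m!+O(\lambda^{m+1}).
\end{split}
\end{align}
This gives $\liminf R_d/\lambda^m\ge r_*/m!$.

For the converse, take an admissible flow $\theta$, symmetrized over the particles, and a large box $Q$. If $\zeta$ has exactly $k$ particles in $Q$, let $I_i(\zeta)$ be the value of $\theta$ on the edge where one more particle jumps from $0$ to $e_i$ among these $k$. Otherwise let $I_i(\zeta)=0$. By $(j+1)P_{j+1}=\lambda P_j$,
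\begin{equation*}
\gamma\sum_i\av{I_i\nabla_{0e_i}F}_{0e_i}=\av{gF},
\end{equation*}
where $g$ is a function on $Q$ independent of $\lambda$. It has zero mean and vanishes unless $Q$ holds $m$ particles. The counting used in \eqref{lift} gives
\begin{equation}
\label{g}
\av{gF}^2\le\frac{\lambda^m}{m!}\big[\|\theta\|^2+O(\lambda)\big]\,\E(F)
\end{equation}
for every $F$.

The difference $f=w'-g$ vanishes when $Q$ holds fewer than $m$ particles. Admissibility and \eqref{lift} give $\av{fF_U}=O(\lambda^{m+1})$. Choosing for $U$ the indicator of a single shape, we find that the values $f(\eta)$ sum to zero over the translates in $Q$ of any $m$-particle configuration. Therefore
\begin{equation*}
f_m=\sum_{|\eta|=m}f(\eta)\prod_{x\in Q}\binom{n_x}{\eta_x}
\end{equation*}
is a sum of differences of translates, and $\av{f_mF}=0$.

The remainder $f-f_m$ vanishes unless $Q$ holds more than $m$ particles. It has zero mean for every $\lambda$, hence also at each fixed particle number in $Q$. The dynamics in $Q$ is irreducible at fixed particle number, so $f-f_m=\sum_{b\subset Q}H_bh$. The function $h$ can be chosen independent of $\lambda$ and equal to zero on configurations with at most $m$ particles. The Cauchy-Schwarz inequality gives $\av{fF}^2\le C\lambda^{m+1}\E(F)$, with $C$ independent of $F$ and of small $\lambda$. Combined with \eqref{g}, this yields $\limsup R_d/\lambda^m\le\|\theta\|^2/m!$, and \eqref{limit} follows.

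Equation \eqref{virial} now follows from \eqref{rstar}, \eqref{limit} and
\begin{equation*}
D^0=1+(k-1)\rho^k/k!+O(\rho^{k+1}).
\end{equation*}

For $k=2$ and $d=1$, the lattice $\mathbb L$ is triangular, and the coefficients of $L$ alternate in sign around the hexagon surrounding $o$. The resistances of the triangular lattice at distances $1$, $\sqrt3$ and $2$ are \cite{AvS}
\begin{equation*}
\mathcal R_1=\frac13,\quad\mathcal R_{\sqrt3}=\frac{2\sqrt3}\pi-\frac23,\quad\mathcal R_2=\frac83-\frac{4\sqrt3}\pi\,.
\end{equation*}
Hence
\begin{equation}
a=\mathcal R_1-\mathcal R_{\sqrt3}+\tfrac12\mathcal R_2=\frac73-\frac{4\sqrt3}\pi\,,
\end{equation}
which gives \eqref{virial2}. The exact coefficient of $\rho^2$ is $0.35318\ldots$, whereas \eqref{D0} predicts $1/2$. The second- and third-order bounds of Ref.~\cite{AKM17} give $5/14=0.35714\ldots$ and $29/82=0.35365\ldots$, both above the exact value as they must be.

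\subsection{Nearly full lattice}

Up to a gradient, $w$ equals $(n_0-n_e)(1-\varphi_0)(1-\varphi_e)$. Inequality \eqref{hardy} then gives $\Phi(0)\le\Lambda^2\,\mathrm{Var}_\nu(n)$. As $\rho\to k$, each of $\Lambda$, $\mathrm{Var}_\nu(n)$ and $\chi$ is of order $k-\rho$. Thus $D^0-D=O[(k-\rho)^2]$, and expanding \eqref{D0} we obtain
\begin{equation}
D=k-2(k-1)(k-\rho)+O[(k-\rho)^2]
\end{equation}
in every dimension. The formula of Ref.~\cite{AKM14} therefore gives the correct first correction near full packing, although it fails to do so at low density.

\section{Summary}
\label{sec:sum}

We determined how correlations reduce the diffusion coefficient of the GEP below the value \eqref{D0}. The relative reduction decreases strictly with the dimension, and its maximum over densities is of order $1/(kd)$. It is described by the two-site function \eqref{Phi}, evaluated at a coordination number within a bounded distance of $2d$. We also obtained a convergent continued fraction, the full $1/d$ expansion, and the first corrections at both extreme densities. Through the Einstein relation $\sigma=2\chi D$, all these results carry over to the mobility.

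We have not found a closed expression for $D$ at general density. For $k=2$ and $d=1$, the higher approximations of Ref.~\cite{AKM17} remain the sharpest explicit upper bounds; the lower bound and the exact low-density coefficient are new. For $k\ge3$ in one and two dimensions, our lower bounds rest on $z\ge0$ and \eqref{mono}, and a three-site analysis like that for $k=2$ might improve them. The estimate \eqref{pade} is not claimed to be uniform in $k$ and $\rho$, and we do not know whether the $1/d$ series converges.

It would also be interesting to decide whether the true $D$ is increasing and convex in the density, as was observed for $D^0$ in Ref.~\cite{AKM14}. Another natural problem is to apply the single-obstacle calculation to the low-density amplitude of the self-diffusion coefficient.

\end{document}
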